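\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ca}{\mathcal A}
\newcommand{\cf}{\mathcal F}
\newcommand{\ck}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Optimal Grothendieck group invariants]{Optimal Grothendieck group
invariants for regular systems of digraph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chain distribution groups, which extend $K_0$ and Power's dimension
distribution group, are shown to classify all regular direct systems of
finite-dimensional nest algebras. For systems of $T_r$-algebras the
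classifying group is a limit of groups of rank $2^r-2$, and this rank is the
least possible. For every connected digraph $H$, an additive invariant is
complete for regular systems of $H$-algebras if and only if it determines
embeddings up to inner conjugacy. Otherwise it takes a single value on
continuum many systems with non-isomorphic limit algebras. In particular the
dimension distribution group is complete precisely when $H$ is $T_1$, $T_2$
or $T_3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Elliott's theorem \cite{ell} recovers a direct system of finite-dimensional
C*-algebras from its scaled dimension group. For nonselfadjoint building
blocks a larger group is usually needed. Power \cite{pow} proposed two such
groups for regular systems of $H$-algebras, the digraph algebras with a given
reduced digraph $H$. The regular Grothendieck group $G^r_H$ has, at each
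stage, one generator for every endomorphism of $H$. With its multiscale it
gives a stable classification for every connected $H$
\cite[Theorem 4.3]{pow}. The dimension distribution group $G$ has only one
generator for every edge of $H$. With its matrix unit scale it classifies the
systems of $T_2$-algebras and of $T_3$-algebras \cite[\S3.2]{pow}, where a
$T_r$-algebra is a block upper triangular matrix algebra with $r$ diagonal
blocks. The proof rests on a uniqueness property: an embedding is determined
up to inner conjugacy by the map it induces on $G$. Power found by computer
that this property fails for $T_4$. This leaves open whether the
classification itself fails, and how small a complete invariant can be.

For nest algebras with many blocks, small invariants have since been obtained
by restricting the embeddings. Donsig \cite{don} classified order preserving
limits of chordal algebras by $K_0$ and a ternary relation. Hopenwasser and
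Power \cite{hop-pow} used $G$ to classify systems of nest algebras with
locally order conserving embeddings. For unrestricted regular embeddings one
has the dimension modules of \cite{pow-afa}. In the case of $T_r$-algebras
these, like $G^r_H$, have $\binom{2r-1}{r}$ generators at each stage.

We introduce the \emph{chain distribution groups} $G^{(m)}$, of which the first
two are $K_0$ and $G$. They classify all regular systems of direct sums of nest
algebras, with no condition on the embeddings or the number of blocks
(Theorem~\ref{nest}). For $T_r$-algebras, $r\ge2$, the group $G^{(r-1)}$
suffices, and it has $2^r-2$ generators at each stage. The case $r=3$ is
Power's theorem. For $r=4$ there are $14$ generators in place of $35$, and for
$r=10$ there are $1022$ in place of $92378$.

This cannot be improved. We prove that the uniqueness property is necessary as
well as sufficient for classification, for every connected $H$ and every
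additive invariant (Theorem~\ref{criterion}). When it fails, there are
continuum many systems with the same invariant whose norm-closed limit
algebras are not even stably isomorphic. We deduce that an additive invariant
classifies the $T_r$-systems if and only if it contains $G^{(r-1)}$,
rationally, as a direct summand (Theorem~\ref{optimal}).

The exact range of the dimension distribution group follows. With its matrix
unit scale it classifies the systems of $H$-algebras if and only if $H$ is
$T_1$, $T_2$ or $T_3$ (Theorem~\ref{range}). Without that scale, in the form of
the quadruple which Power used to classify self-adjoint and triangular limit
algebras, it does so if and only if $H$ is $T_1$ or $T_2$
(Theorem~\ref{quadruple}). We also correct a statement about $T_4$-systems in
\cite[\S3.3]{pow}.

Our classifications, like those they extend, concern direct systems, and we do
not study whether a limit algebra determines its system. For general $H$ we
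identify the least rank of a complete invariant with the least dimension of a
faithful module, but we do not give a closed formula for it.

Section 2 defines the invariants and Section 3 classifies systems of nest
algebras. The completeness criterion is proved in Section 4, and Section 5
applies it to obtain the optimality results. References to \cite{pow} are to
the arXiv version.

\section{Grothendieck group invariants}

\subsection{Regular systems}

All homomorphisms and isomorphisms of operator algebras are understood to be
star-extendible. Two operator algebras are \emph{stably isomorphic} if they
become isomorphic on tensoring with the compact operators $\ck$.

Let $A\subseteq M_N$ be a digraph algebra, that is, a subalgebra containing a
masa. The minimal central projections $p_a$ of $A\cap A^*$ are indexed by a
finite poset $P$, the \emph{reduced digraph}, in such a way that
$A=\sum_{a\le b}p_aM_Np_b$. The simple summands of $C^*(A)$ correspond to the
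connected components of $P$. We have $K_0(A)=\ZZ^P$ and
$[1_A]=(\rank p_a)_a$. An \emph{$H$-algebra} is a digraph algebra whose reduced
digraph is identified with $H$, and $A(H)$ is the $H$-algebra in which every
$p_a$ has rank one. We write $T_r$ both for the upper triangular matrix algebra
and for the chain $1<\dots<r$. The $T_r$-algebras, $r\ge1$, are the
finite-dimensional nest algebras.

A homomorphism $\phi:A\to A'$ of digraph algebras is \emph{regular} if it is a
direct sum of multiplicity one maps. We take each of these to be supported on
one summand of $C^*(A)$. There it has the form $V(\cdot)V^*$, where $V$ is an
isometry carrying the range of $p_a$ into the range of $p'_{f(a)}$. The
\emph{type} $f$ is an order preserving map from a component of $P$ to $P'$. The
formal sum of the types of the summands is the \emph{signature} of $\phi$.
Formal sums are multiplied by composition, with $gf=0$ if the range of $f$ lies
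outside the domain of $g$. A formal sum $x$ induces a map $K_0(x)$ in the
obvious way. The following facts are standard; compare
\cite[\S\S3.2, 4]{pow}.

\begin{lma}\label{signature}
{\rm(i)} The signature is well defined, and two regular maps $A\to A'$ have the
same signature if and only if they are inner conjugate.

{\rm(ii)} The signature of a composition is the product of the signatures.

{\rm(iii)} A formal sum $x$ with nonnegative integer coefficients is the
signature of a regular map $A\to A'$ if and only if
$K_0(x)[1_A]\le[1_{A'}]$.
\end{lma}

\begin{proof}
For a component of $P$ choose matrix units $e_{ab}$ in $C^*(A)$ with $e_{aa}$ a
rank one subprojection of $p_a$, and fix a vertex $o$ of the component. The
coefficient of $f$ in the signature is the rank of
$\prod_a\phi(e_{oa})p'_{f(a)}\phi(e_{ao})$. So the signature depends only on
the inner conjugacy class of $\phi$. Conversely, if two maps are given by
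isometries $V_s$ and $W_s$ of matching types, then $\sum_sW_sV_s^*$ is a
partial isometry in $A'\cap A'^*$. It extends to a unitary in this algebra
which conjugates one map to the other. Part (ii) follows by composing the
isometries. The inequality in (iii) says precisely that the required
isometries can be chosen with orthogonal ranges.
\end{proof}

A \emph{regular system} $\ca=\{A_k,\alpha_k\}$ is a direct system of digraph
algebras with injective regular connecting maps. Its \emph{limit algebra} is
the norm-closed direct limit. Systems $\ca$ and $\ca'$ are \emph{regularly
isomorphic} if there are increasing sequences $(k_j)$, $(l_j)$ and regular maps
$\phi_j:A_{k_j}\to A'_{l_j}$, $\psi_j:A'_{l_j}\to A_{k_{j+1}}$ such that
$\psi_j\phi_j$ and $\phi_{j+1}\psi_j$ are the connecting maps. Their limit
algebras are then isomorphic. We write $\cf_H$ for the family of regular
systems of $H$-algebras.

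\subsection{The chain distribution groups $G^{(m)}(\ca)$}

\begin{defn}
Let $1\le m\le\infty$ and let $A$ have reduced digraph $P$. The \emph{chain
distribution group} $G^{(m)}(A)$ is the free abelian group with a generator
$[U]$ for each nonempty chain $U\subseteq P$ of at most $m$ elements. A type
$f$ acts by $[U]\mapsto[f(U)]$ if $U$ lies in its domain, and by $[U]\mapsto0$
otherwise. This defines $G^{(m)}(x)$ for formal sums $x$, and so
$G^{(m)}(\phi)$ for regular maps $\phi$. For a regular system we put
\[
G^{(m)}(\ca)=\varinjlim\,(G^{(m)}(A_k),G^{(m)}(\alpha_k)),
\]
with canonical maps $\iota_k:G^{(m)}(A_k)\to G^{(m)}(\ca)$.
\end{defn}

The singletons span a copy of $K_0$ in each of these groups. Thus
$G^{(1)}=K_0$, while $G^{(2)}$ is the dimension distribution group $G$ of
\cite[\S2.2]{pow}.

For a digraph algebra $E$, the \emph{$E$-scale} is
\[
\Sigma_E(\ca)=\{\iota_k\circ G^{(m)}(\phi):\ k\ge1,\
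\phi:E\to A_k\text{ regular}\}.
\]
It is a subset of $\Hom(G^{(m)}(E),G^{(m)}(\ca))$, which is a finite product of
copies of $G^{(m)}(\ca)$. A group isomorphism $\gamma$ \emph{preserves} this
scale if $\gamma\circ\Sigma_E(\ca)=\Sigma_E(\ca')$. For $E=T_1$ we obtain the
usual scale $\Sigma_0(\ca)$ of $K_0$. For $m=2$ and $E=A(H)$ we obtain the
$H$-matrix unit scale of \cite[\S3.1]{pow}.

\subsection{Additive invariants}

Let $H$ be connected, and let $\End H$ be its monoid of order preserving
self-maps. Fix a subsemiring $\Lambda$ of $\ZZ_+[\End H]$ containing $0$ and
the identity map $1$. Let $\cf(\Lambda)$ consist of the systems in $\cf_H$
whose connecting maps have signatures in $\Lambda$. A
\emph{$\Lambda$-isomorphism} is a regular isomorphism whose maps have
signatures in $\Lambda$. When we speak of $\cf_H$ itself we take
$\Lambda=\ZZ_+[\End H]$.

\begin{defn}
An \emph{additive invariant} of \emph{rank} $d\ge1$ for $\cf(\Lambda)$ is a
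unital semiring homomorphism $F:\Lambda\to M_d(\ZZ)$. We write $F(\phi)$ for
its value at the signature of $\phi$, and put
$F(\ca)=\varinjlim(\ZZ^d,F(\alpha_k))$. For each $H$-algebra $E$ the scale
$\Sigma_E(\ca)$ is the set of maps $\iota_k\circ F(\phi)$, where
$\phi:E\to A_k$ has signature in $\Lambda$.

The invariant is \emph{complete} if systems $\ca,\ca'$ in $\cf(\Lambda)$ are
$\Lambda$-isomorphic whenever there is a group isomorphism $F(\ca)\to F(\ca')$
preserving all these scales. It has the \emph{uniqueness property} if it is
injective on $\Lambda$.
\end{defn}

A $\Lambda$-isomorphism always induces a scale preserving isomorphism of the
groups. Examples of additive invariants are the groups $G^{(m)}$, the regular
Grothendieck group $G^r_H$, which is the left regular representation of
$\End H$, and the reduced Grothendieck groups of \cite[\S4]{pow}.

We shall use Elliott's intertwining argument in the following form, as in
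\cite[\S3.1]{pow}.

\begin{lma}\label{intertwine}
Let $\Omega$ be a class of regular maps which is closed under composition and
inner conjugacy and contains the connecting maps of $\ca$ and $\ca'$. Let $F$
be a functor from $\Omega$ to finitely generated abelian groups such that two
maps with the same domain and codomain have the same image under $F$ exactly
when they are inner conjugate. Suppose that $\gamma:F(\ca)\to F(\ca')$ is an
isomorphism, that each $\gamma\iota_k$ has the form $\iota'_lF(\phi)$ with
$\phi:A_k\to A'_l$ in $\Omega$, and that the same holds for $\gamma^{-1}$. Then
$\ca$ and $\ca'$ are regularly isomorphic by maps in $\Omega$.
\end{lma}

\begin{proof}
Given $\phi:A_k\to A'_l$ with $\iota'_lF(\phi)=\gamma\iota_k$, choose
$\psi:A'_l\to A_j$ with $j>k$ and $\iota_jF(\psi)=\gamma^{-1}\iota'_l$. Then
$\iota_jF(\psi\phi)=\iota_k$. Since $F(A_k)$ is finitely generated, we may
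increase $j$ until $\psi\phi$ and the connecting map $A_k\to A_j$ have the same
image under $F$. After $\psi$ is replaced by an inner conjugate, these two maps
are equal. Now repeat the argument with $\psi$ and $\gamma^{-1}$ in place of
$\phi$ and $\gamma$, and continue.
\end{proof}

\section{Classifications with $G^{(m)}(\ca)$}

\subsection{Uniqueness and existence}

The first lemma takes the place of the rank calculations in \cite{pow}.

\begin{lma}[Uniqueness]\label{unique}
Let $x=\sum c_ff$ be a nonzero rational combination of order preserving maps
$T_s\to T_r$. Then there are nonempty sets $U\subseteq T_s$ and
$W\subseteq T_r$, with $|U|=|W|\le\max(1,r-1)$, such that the coefficient of
$[W]$ in $\sum c_f[f(U)]$ is nonzero.
\end{lma}

\begin{proof}
Choose $f$ maximal in the pointwise order among the maps with $c_f\ne0$. If $f$
is the constant map $1$ then $x=c_ff$, and we take $U=W=\{1\}$. Otherwise put
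$f(0)=1$ and let
\[
U=\{i:f(i)>f(i-1)\},\qquad W=f(U)\subseteq\{2,\dots,r\}.
\]
Then $f$ is injective on $U$, and it is the least order preserving map with its
given values on $U$. If $g$ is order preserving and $g(U)=W$, then $g$ agrees
with $f$ on $U$, and so $g\ge f$. By maximality, either $g=f$ or $c_g=0$. Hence
the coefficient of $[W]$ is $c_f$.
\end{proof}

\begin{lma}[Existence]\label{exist}
Let $\ca,\ca'$ be regular systems, where each $A_k$ is a direct sum of nest
algebras. Let $\gamma:G^{(m)}(\ca)\to G^{(m)}(\ca')$ be an isomorphism which
preserves $\Sigma_0$, and which preserves $\Sigma_{T_s}$ whenever a summand of
some $A_k$ has $s$ blocks. Then for each $k$ there is a regular map
$\phi:A_k\to A'_l$, for some $l$, with $\gamma\iota_k=\iota'_lG^{(m)}(\phi)$.
\end{lma}

\begin{proof}
For each summand of $A_k$, with $s$ blocks say, take a multiplicity one
embedding $\theta$ of $T_s$ into that summand whose type is the identity. Then
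$\iota_kG^{(m)}(\theta)$ lies in $\Sigma_{T_s}(\ca)$. So
$\gamma\iota_kG^{(m)}(\theta)=\iota'_lG^{(m)}(\theta')$ for some regular map
$\theta':T_s\to A'_l$. One value of $l$ will serve for all the summands. Regard
the signature of each $\theta'$ as defined on the corresponding component of
the reduced digraph of $A_k$, and let $x$ be the sum of these signatures. Then
$\gamma\iota_k=\iota'_lG^{(m)}(x)$.

In particular $\iota'_lK_0(x)[1_{A_k}]=\gamma\iota_k[1_{A_k}]$ lies in
$\Sigma_0(\ca')$. After increasing $l$, and composing $x$ with the connecting
maps, we have $K_0(x)[1_{A_k}]\le[1_{A'_l}]$. By Lemma~\ref{signature}(iii),
$x$ is the signature of a regular map $A_k\to A'_l$.
\end{proof}

\subsection{Classification of systems of nest algebras}

\begin{thm}\label{nest}
Let $1\le m\le\infty$. Let $\ca,\ca'$ be regular systems of direct sums of nest
algebras, each summand having at most $m+1$ blocks. Then $\ca$ and $\ca'$ are
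regularly isomorphic if and only if there is a group isomorphism
$G^{(m)}(\ca)\to G^{(m)}(\ca')$ which preserves $\Sigma_0$ and preserves
$\Sigma_{T_s}$ for each number $s$ of blocks that occurs.

In particular, for $r\ge2$, the systems in $\cf_{T_r}$ are classified by
\[
G^{(r-1)}(\ca)=\varinjlim\,(\ZZ^{2^r-2},G^{(r-1)}(\alpha_k))
\]
together with the two scales $\Sigma_0(\ca)$ and $\Sigma_{T_r}(\ca)$.
\end{thm}

\begin{proof}
A regular isomorphism induces an isomorphism preserving every scale. For the
converse let $\Omega$ be the class of regular maps between the algebras allowed
in the statement. The signature of a map in $\Omega$, and the induced map on
$G^{(m)}$, both decompose according to the summands of the domain and codomain.
Apply Lemma~\ref{unique} to the difference of two signatures, for each pair of
summands. This shows that $G^{(m)}(\phi)$ determines the signature of $\phi$,
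and hence its inner conjugacy class. Lemma~\ref{exist} applies to the given
isomorphism and to its inverse, and Lemma~\ref{intertwine} completes the proof.
The rank $2^r-2$ is the number of nonempty proper subsets of $T_r$.
\end{proof}

\section{Completeness and the uniqueness property}

Throughout this section $H$ is connected, with vertices labelled $1,\dots,n$.
We give the algebra $\RR[\End H]$ the $\ell^1$ norm. The norm of a signature is
the multiplicity of the corresponding embedding.

\subsection{An invariant of certain limit algebras}

Let $y_k\in\ZZ_+[\End H]$, and let $N_k$ be positive integers with
$\|y_k\|/N_k\le4^{-k}$. By Lemma~\ref{signature} there is a system $\ca$ with
$A_1=A(H)$ and with unital connecting maps $\alpha_k$ of signature $N_k1+y_k$.
Call such a system \emph{nearly constant}. The product
\[
v(\ca)=\lim_{k\to\infty}\Bigl(1+\frac{y_k}{N_k}\Bigr)\cdots
\Bigl(1+\frac{y_1}{N_1}\Bigr)
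\]
converges. Its normalisation $u(\ca)=v(\ca)/\|v(\ca)\|$ is a probability
distribution on $\End H$, which we regard as a function on the set $H^H$ of all
self-maps of $H$. The next lemma shows that the limit algebra determines
$u(\ca)$ up to countably many possibilities. Commuting projections of the kind
used in the proof also serve to detect regularity in \cite[\S2]{hop-pow}.

\begin{lma}\label{countable}
To each nearly constant system $\ca$ one can assign a countable set
$\Delta(\ca)$ of functions on $H^H$, containing $u(\ca)$, in such a way that
$\Delta(\ca)=\Delta(\ca')$ whenever the limit algebras are stably isomorphic.
\end{lma}

\begin{proof}
\emph{The weak closure.} Let $A$ be the limit algebra. The algebras
$B_k=C^*(A_k)$ are full matrix algebras, and $B=C^*(A)$ is their unital limit.
Let $\tau$ be the tracial state of $B$ and let $\cR$ be the finite factor
generated by $B$ in the tracial representation. Write $p^k_a$, $a\in H$, for
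the minimal central projections of $A_k\cap A_k^*$.

Let $q_k$ be the image of the unit of $A_k$ under the sum of $N_k$ summands of
$\alpha_k$ of identity type. Then $q_k$ commutes with $B_k$, and
\[
q_kp^k_a=q_kp^{k+1}_a,\qquad \tau(1-q_k)\le4^{-k}.
\]
It follows that $\|p^{k+1}_a-p^k_a\|_2\le2^{-k}$. So the $p^k_a$ converge
strongly to orthogonal projections $z_a\in\cR$ with sum $1$. These are nonzero,
because
\[
\tau(p^{k+1}_a)\ge\tau(q_kp^k_a)=\tau(q_k)\tau(p^k_a)
\ge(1-4^{-k})\tau(p^k_a).
\]

The weak closure of $A$ is $\sum_{a\le b}z_a\cR z_b$. Indeed, if $x\in A_j$ and
$a\not\le b$, then $p^k_axp^k_b=0$ for $k\ge j$, and so $z_axz_b=0$.
Conversely, each $x\in\cR$ is the strong limit of its conditional expectations
$x_k\in B_k$. If $a\le b$ then $p^k_ax_kp^k_b$ lies in $A_k$ and converges
strongly to $z_axz_b$.

Now put $\tilde B=B\otimes\ck$ and
$\tilde\cR=\cR\,\overline\otimes\,\mathcal L(\ell^2)$, with trace
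$\tilde\tau=\tau\otimes\mathrm{Tr}$, and put $\tilde z_a=z_a\otimes1$. The weak
closure of $A\otimes\ck$ is
$M=\sum_{a\le b}\tilde z_a\tilde\cR\tilde z_b$. Hence the $\tilde z_a$ are the
minimal central projections of $M\cap M^*$.

\emph{The set $\Delta(\ca)$.} For a nonzero $*$-homomorphism
$\theta:M_n\to\tilde B$ put
\[
P^\theta_i(a)=\theta(e_{1i})\,\tilde z_a\,\theta(e_{i1}),\qquad i,a\in H.
\]
Let $X$ be the set of those $\theta$ for which these $n^2$ operators are
mutually commuting projections. For $\theta\in X$ and $f\in H^H$ define
\[
P^\theta_f=\prod_{i\in H}P^\theta_i(f(i)),\qquad
\mu_\theta(f)=\frac{\tilde\tau(P^\theta_f)}{\tilde\tau(\theta(e_{11}))}.
\]
The denominator is finite and nonzero, since $\theta(e_{11})$ is a nonzero
projection in $\tilde B$. The projections $P^\theta_f$ and $\theta(e_{11})$
depend continuously on $\theta$ in norm, and projections at distance less than
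one have equal trace. So $\theta\mapsto\mu_\theta$ is locally constant on $X$.
But $X$ is a subspace of the separable metric space $\tilde B^{n^2}$, and so
only countably many functions $\mu_\theta$ occur. Let $\Delta(\ca)$ be the
countable set of functions $f\mapsto\mu_\theta(\sigma\circ f)$, where
$\theta\in X$ and $\sigma$ is a permutation of $H$.

\emph{Invariance.} An isomorphism $A\otimes\ck\to A'\otimes\ck$ extends to a
$*$-isomorphism $\Phi:\tilde B\to\tilde B'$. These C*-algebras have unique
densely defined lower semicontinuous traces, up to a scalar. So $\Phi$ scales
the trace and extends to a normal isomorphism $\tilde\cR\to\tilde\cR'$. The
extension carries $M$ onto $M'$, and hence carries each $\tilde z_a$ to
$\tilde z'_{\sigma(a)}$, for some permutation $\sigma$. Therefore
$\theta\mapsto\Phi\theta$ maps $X$ onto $X'$, with
$\mu_{\Phi\theta}(\sigma\circ f)=\mu_\theta(f)$. Thus
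$\Delta(\ca)=\Delta(\ca')$.

\emph{The distribution $u(\ca)$.} Let $\theta$ be the inclusion of $B_1=M_n$ in
$B$, where $B$ is identified with a corner of $\tilde B$ by a rank one
projection of $\ck$. Write the connecting map $A_1\to A_k$ as a sum of
multiplicity one maps $\theta_s$, of types $f_s$. Then
\[
\theta(e_{1i})\,p^k_a\,\theta(e_{i1})=\sum_{s:\,f_s(i)=a}\theta_s(e_{11}).
\]
These are commuting projections. Their product over $i$, with $a=f(i)$, has
trace equal to $\tau(\theta(e_{11}))$ times the proportion of indices $s$ with
$f_s=f$. By Lemma~\ref{signature}(ii) this proportion tends to $u(\ca)(f)$ as
$k\to\infty$. Multiplication is strongly continuous on bounded sets, so
$\theta\in X$ and $\mu_\theta=u(\ca)$.
\end{proof}

\subsection{The completeness criterion}

The sufficiency in the next theorem is the abstract theorem of
\cite[\S3.1]{pow}, stated for general additive invariants. The new part is the
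necessity.

\begin{thm}\label{criterion}
An additive invariant $F$ for $\cf(\Lambda)$ is complete if and only if it has
the uniqueness property.

If it lacks this property, there are continuum many systems in $\cf(\Lambda)$
with the same group $F(\ca)$ and the same scales, no two of whose limit
algebras are stably isomorphic. If moreover $F(x)$ determines $K_0(x)$ for
$x\in\Lambda$, these systems can be taken to be unital and to have the same
algebras $A_k$ and the same matrices $F(\alpha_k)$.
\end{thm}

\begin{proof}
Suppose that $F$ is injective and that $\gamma:F(\ca)\to F(\ca')$ preserves the
scales. Since $\iota_k\in\Sigma_{A_k}(\ca)$ we have
$\gamma\iota_k\in\Sigma_{A_k}(\ca')$, and similarly for $\gamma^{-1}$.
Lemma~\ref{intertwine} gives a $\Lambda$-isomorphism.

Suppose instead that $x_0\ne x_1$ in $\Lambda$ and $F(x_0)=F(x_1)$. Put
\[
c=\max(\|x_0\|,\|x_1\|)\ge1,\qquad N_k=(20c)^k.
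\]
For $t\in\{0,1\}^{\mathbb N}$ let $\ca^t$ be the nearly constant system with
signatures $N_k1+x_{t_k}$. It belongs to $\cf(\Lambda)$. The matrices
$F(\alpha_k)$ do not depend on $t$, so neither do the group $F(\ca^t)$ and the
maps $\iota_k$.

If $K_0(x_0)=K_0(x_1)$, then the algebras $A_k$ do not depend on $t$, and
neither do the scales. In general we pass to the stable systems
$\{A^t_k\otimes M_k\}$, which have the same signatures. For these, every scale
is the set $\{\iota_kF(x):x\in\Lambda,\ k\ge1\}$. Indeed, for large $l$ any
given $x$ is the signature of a map $E\to A^t_k\otimes M_l$, which can be
composed with the connecting map into $A^t_l\otimes M_l$. Passing to the stable
system does not change the stable isomorphism class of the limit algebra.

We claim that $t\mapsto u(\ca^t)$ is injective. Write $v_t=v(\ca^t)$ and
suppose that $v_t=\lambda v_{t'}$. Since $\sum_kc/N_k\le1/19$ we have
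$\|v_t-1\|<1$. So $v_t$ is invertible in the real span of $\Lambda$, and the
same is true of the partial products. The map $F$ extends to a unital algebra
homomorphism on this span, and $F(v_t)=F(v_{t'})$ is an invertible matrix.
Hence $\lambda=1$.

If $t\ne t'$, let $k$ be the first index at which they differ, say with $t_k=0$
and $t'_k=1$. Cancelling the common factors on the right gives
\[
w\,(1+x_0/N_k)=w'\,(1+x_1/N_k),
\]
where $w$ and $w'$ are the tails of the two products. Since
$\sum_{l>k}c/N_l\le1/(19N_k)$, both $\|w-1\|$ and $\|w'-1\|$ are at most
$2/(19N_k)$. Therefore
\[
\frac1{N_k}\le\frac{\|x_0-x_1\|}{N_k}
=\Bigl\|(w'-1)\Bigl(1+\frac{x_1}{N_k}\Bigr)
-(w-1)\Bigl(1+\frac{x_0}{N_k}\Bigr)\Bigr\|\le\frac8{19N_k}.
\]
This contradiction proves the claim.

By the claim and Lemma~\ref{countable}, each stable isomorphism class contains
the limit algebra of $\ca^t$ for only countably many $t$. So continuum many
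classes occur, and we select one system from each. No two of these systems are
regularly isomorphic, and so $F$ is not complete.
\end{proof}

\begin{cor}\label{faithful}
An additive invariant $F$ for $\cf_H$ is complete if and only if
$F\otimes\QQ$ is a faithful $\QQ[\End H]$-module. The least rank of a complete
additive invariant is the least dimension of such a module. It lies between
$|\End H|^{1/2}$ and $|\End H|$, and it is at least $2^{n/4}$ if $n\ge2$.
\end{cor}

\begin{proof}
Every element of $\QQ[\End H]$ has a positive multiple which is a difference of
two elements of $\ZZ_+[\End H]$. So faithfulness is equivalent to the
uniqueness property. Since $\End H$ is finite, every finite-dimensional module
is spanned by an invariant lattice, and so comes from an additive invariant.
The regular module is faithful, and a faithful module of dimension $d$
satisfies $d^2\ge|\End H|$.

Let $n\ge2$. No vertex is both minimal and maximal, so by symmetry we may
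assume that at least $n/2$ vertices are not minimal. Let $c_1<\dots<c_h$ be a
longest chain, and let $\ell(i)$ be the size of a longest chain with top $i$.
Send the minimal vertices to $c_1$, and send each other vertex $i$ to either
$c_{\ell(i)-1}$ or $c_{\ell(i)}$. All these maps preserve order, so
$|\End H|\ge2^{n/2}$.
\end{proof}

\noindent\textbf{Example.} For the rigid embeddings between $2p$-cycle algebras
considered in \cite[\S4]{pow}, $\Lambda$ is the group semiring of the dihedral
group of order $2p$, and the invariant used there has rank $2p$. By
Theorem~\ref{criterion} an additive invariant is complete exactly when it
contains every irreducible rational representation of this group. These are
two linear characters if $p$ is odd, four if $p$ is even, and one
representation of dimension $\varphi(d)$ for each divisor $d>2$ of $p$. So the
least rank is $p+1$ for odd $p$ and $p+2$ for even $p$.

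\section{Optimal classifications}

\subsection{The smallest invariant for $T_r$ systems}

The description of $\QQ[\End T_r]$ in the next proof is a known form of the
Dold--Kan correspondence; see Stein \cite{ste}. We include a short derivation
from Lemma~\ref{unique}.

\begin{thm}\label{optimal}
Let $r\ge2$. An additive invariant $F$ for $\cf_{T_r}$ is complete if and only
if the $\QQ[\End T_r]$-module $F\otimes\QQ$ has a direct summand isomorphic to
$G^{(r-1)}(T_r)\otimes\QQ$. In particular the least rank of a complete additive
invariant is $2^r-2$, and the invariant of this rank is rationally unique.
\end{thm}

\begin{proof}
Put $R=\QQ[\End T_r]$, so that $\dim R=\binom{2r-1}{r}$. Let
$C_j=\bigwedge^j\QQ^r$ for $0\le j\le r$, and let $\partial:C_j\to C_{j-1}$ be
contraction with the functional which sums the coordinates. This complex is
exact. The kernel $Z_j$ of $\partial$ in $C_j$ has dimension
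$b_j=\binom{r-1}{j}$.

Each $f\in\End T_r$ acts on $\QQ^r$ by $e_i\mapsto e_{f(i)}$, and so acts on
the complex by a chain map. For the standard basis vectors $e_U$ of $C_j$, this
map sends $e_U$ to $e_{f(U)}$ if $|f(U)|=|U|$, and to $0$ otherwise. By
Lemma~\ref{unique}, $R$ embeds in the algebra of chain endomorphisms.

Choose splittings $C_j=Z_j\oplus Z_{j-1}$ in which $\partial(z,z')=(z',0)$,
where $Z_{-1}=Z_r=0$. The chain endomorphisms are then the maps given on $C_j$
by
\[
\begin{bmatrix}g_j&h_j\\0&g_{j-1}\end{bmatrix},
\qquad g_j\in\End Z_j,\quad h_j\in\Hom(Z_{j-1},Z_j),
\]
with $g_j$ and $h_j$ arbitrary. They form an algebra of dimension
\[
\sum_jb_j^2+\sum_jb_{j-1}b_j=\binom{2r-2}{r-1}+\binom{2r-2}{r}
=\binom{2r-1}{r}.
\]
Hence
\[
R\cong\bigoplus_{j=0}^{r-1}\End Z_j\ \oplus\
\bigoplus_{j=1}^{r-1}\Hom(Z_{j-1},Z_j),
\]
where the second summand is an ideal of square zero.

Choose rank one idempotents $\epsilon_j\in\End Z_j$ and put
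$\epsilon=\sum\epsilon_j$. Then $R\epsilon R=R$, so $M\mapsto\epsilon M$ is an
equivalence between $R$-modules and $\epsilon R\epsilon$-modules, and $M$ is
faithful if and only if $\epsilon M$ is. The algebra $\epsilon R\epsilon$ has a
basis consisting of $\epsilon_0,\dots,\epsilon_{r-1}$ and elements
$\delta_j\in\epsilon_jR\epsilon_{j-1}$, $1\le j\le r-1$, with
$\delta_{j+1}\delta_j=0$. Thus $R$-modules $M$ correspond to complexes of
vector spaces
\[
M_0\xrightarrow{\ \delta_1\ }M_1\xrightarrow{\ \delta_2\ }\cdots
\xrightarrow{\ \delta_{r-1}\ }M_{r-1},
\qquad \dim M=\sum_jb_j\dim M_j.
\]
Every nonzero ideal of $\epsilon R\epsilon$ contains some $\delta_j$. So $M$ is
faithful exactly when all the maps in its complex are nonzero.

A complex of vector spaces is a direct sum of one-term complexes and of
complexes $L_j$, where $L_j$ is the identity map of $\QQ$ placed in degrees
$j-1$ and $j$. Therefore $M$ is faithful exactly when it has as a direct
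summand the module $L$ corresponding to $L_1\oplus\dots\oplus L_{r-1}$. This
module has dimension
\[
\sum_{j=1}^{r-1}(b_{j-1}+b_j)=\sum_{j=1}^{r-1}\binom rj=2^r-2.
\]
By Lemma~\ref{unique}, $G^{(r-1)}(T_r)\otimes\QQ$ is faithful. It also has
dimension $2^r-2$, so it is isomorphic to $L$. The theorem now follows from
Corollary~\ref{faithful}.
\end{proof}

\subsection{The range of $G(\ca)$}

\begin{thm}\label{range}
Let $H$ be connected and $1\le m\le\infty$. The group $G^{(m)}(\ca)$, with its
scales, classifies the systems in $\cf_H$ if and only if $H$ is a chain with at
most $m+1$ vertices. In every other case there are continuum many unital
systems in $\cf_H$, with the same algebras $A_k$ and the same maps
$G^{(m)}(\alpha_k)$, no two of whose limit algebras are stably isomorphic.

In particular the dimension distribution group, with its $K_0$ scale and matrix
unit scale, classifies $\cf_H$ if and only if $H$ is $T_1$, $T_2$ or $T_3$.
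\end{thm}

\begin{proof}
Theorem~\ref{nest} covers the chains with at most $m+1$ vertices. Since
$G^{(m)}$ contains $K_0$, it is enough by Theorem~\ref{criterion} to show that
the uniqueness property fails in the remaining cases. If $H=T_r$ with $r>m+1$,
then $G^{(m)}$ has rank less than $2^r-2$, and Theorem~\ref{optimal} applies.

Suppose that $H$ has incomparable vertices $i,j$. By connectedness it also has
vertices $p<q$. For an up-set $X\subseteq H$ let $f_X$ be the endomorphism
equal to $q$ on $X$ and to $p$ elsewhere. Let $Y=\{a:a>i\text{ or }a>j\}$. Then
$Y$, $Y\cup\{i\}$, $Y\cup\{j\}$ and $Y\cup\{i,j\}$ are four distinct up-sets. A
chain contains at most one of $i$ and $j$. So the distinct signatures
\[
f_Y+f_{Y\cup\{i,j\}}\qquad\text{and}\qquad f_{Y\cup\{i\}}+f_{Y\cup\{j\}}
\]
have the same restriction to every chain, and they induce the same map on
$G^{(m)}$.
\end{proof}

\noindent\textbf{Example.} Write an endomorphism of $T_4$ as its word of
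values. The signatures
\begin{align*}
x_0&=(1234)+(2334)+(2244)+(1344),\\
x_1&=(2234)+(1334)+(1244)+(2344)
\end{align*}
have the same restriction to every pair of vertices, so $G(x_0)=G(x_1)$. None
of the eight maps is constant. Hence the family $\Omega_4^-$ of embeddings
without constant summands does not have the uniqueness property, contrary to
the calculation reported in \cite[\S3.3]{pow}. Moreover, the systems $\ca^t$
built from $x_0$ and $x_1$ in Theorem~\ref{criterion} have all their maps
$\alpha_k$ in $\Omega_4^-$. So $G$ does not classify the systems with this
property.

\subsection{The dimension distribution group quadruple}

Write $[ab]$, $a\le b$, for the generators of $G$, with $[aa]=[a]$, and define
$\pi_f[ab]=[a]$ and $\pi_i[ab]=[b]$. The generators determine a positive cone
in $G(\ca)$. By \cite[\S2.5]{pow} the scale of $G(\ca)$ is the set of positive
elements $g$ with $\pi_fg,\pi_ig\in\Sigma_0(\ca)$. An isomorphism of the
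\emph{quadruples} $(G,K_0,\pi_f,\pi_i)$ is an isomorphism of scaled ordered
groups which restricts to a scaled isomorphism of $K_0$ and commutes with
$\pi_f$ and $\pi_i$.

\begin{thm}\label{quadruple}
Let $H$ be connected. The quadruple classifies the systems in $\cf_H$ if and
only if $H$ is $T_1$ or $T_2$.
\end{thm}

\begin{proof}
For $T_1$ the quadruple reduces to the scaled group $K_0$. For $T_2$ the scale
$\Sigma_{T_2}$ consists of the triples $(\pi_fg,g,\pi_ig)$ with $g\ge0$ and
$\pi_fg+\pi_ig\in\Sigma_0$, and so it is determined by the quadruple. In both
cases Theorem~\ref{nest} applies. The systems in Theorem~\ref{range}, for
$m=2$, have identical quadruples. It remains to give a counterexample for
$H=T_3$.

For $g\in G(T_3)$ define $\hat g\in\ZZ[\End T_3]$ by linear extension of
$[ab]\mapsto(aab)+(abb)$. We use the same symbol for a signature and for its
action on $G(T_3)$. Then $\hat g$ acts by
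\begin{align*}
[1]&\mapsto2\pi_fg,&[2]&\mapsto\pi_fg+\pi_ig,&[3]&\mapsto2\pi_ig,\\
[12]&\mapsto g+\pi_fg,&[23]&\mapsto g+\pi_ig,&[13]&\mapsto2g.
\end{align*}
The element $z=[12]+[23]-[13]-[2]$ is annihilated by $\pi_f$, by $\pi_i$, and
by every endomorphism of $T_3$ other than the identity. Put
\begin{align*}
v&=[12]+[23]+2[13]+2[2],\\
v'&=v+z=2[12]+2[23]+[13]+[2].
\end{align*}
Let $\ca$ and $\ca'$ be the unital systems starting at $T_3$ whose connecting
maps have the constant signatures $\alpha=1+\hat v$ and $\alpha'=1+\hat v'$
respectively.

\emph{The quadruples are isomorphic.} Let $\ell$ and $\kappa$ be the
functionals which vanish on $K_0$ and take the values $(1,1,2)$ and $(-1,0,1)$
on $([12],[23],[13])$. Then
\[
\hat gy\equiv\ell(y)g\pmod{K_0},\qquad \hat zy=\ell(y)z,\qquad
\kappa(v)=1,\qquad\kappa(z)=-2.
\]
In particular $\alpha$ and $\alpha'$ agree on $K_0$. The map
$w(y)=y+\kappa(y)z$ is an involution which fixes $K_0$ pointwise and commutes
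with $\pi_f$ and $\pi_i$. Also
\[
w\alpha y=\alpha y+(\kappa(y)+\ell(y))z=\alpha'wy.
\]
So $w$ induces an isomorphism $G(\ca)\to G(\ca')$ which is the identity on the
scaled group $K_0$ and commutes with $\pi_f$ and $\pi_i$. Next,
$\alpha wy=\alpha y+\kappa(y)z$, and likewise for $\alpha'$. Since $v-z$,
$v'-z$, $2v+z$ and $2v'+z$ all have nonnegative coefficients, $\alpha w$ and
$\alpha'w$ send each generator to a positive element. Thus the isomorphism and
its inverse are positive, and it follows that they preserve the scales.

\emph{The systems are not regularly isomorphic.} We work modulo $K_0$, in the
coordinates $([12],[23],[13])$. Here
\[
v=(1,1,2),\qquad v'=(2,2,1),\qquad z=(1,1,-1).
\]
The map $\alpha$ becomes $y\mapsto y+\ell(y)v$, which fixes $\ker\ell$ and
multiplies $v$ by $7$, and similarly for $\alpha'$. So the two limit groups,
with their first stages identified with $\ZZ^3$, are
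\[
N=\ZZ^3+\ZZ[\tfrac17]\,v,\qquad N'=\ZZ^3+\ZZ[\tfrac17]\,v'.
\]
A regular isomorphism would induce a positive isomorphism $\gamma:N\to N'$.

The coefficient of the identity in a signature is multiplicative, and it equals
$1$ for the connecting maps. So it equals $1$ for the maps of the regular
isomorphism, and hence $\gamma z=z$. The quotient $N/\ZZ[\frac17]v$ is free
abelian, so $\ZZ[\frac17]v$ is the set of elements of $N$ divisible by every
power of $7$. The same holds for $v'$ in $N'$. Together with positivity this
gives $\gamma v=7^kv'$ for some $k\in\ZZ$.

Now $v-z=(0,0,3)$ lies in $3N$. Therefore $7^kv'-z$ lies in $3N'$, which is
contained in $3\,\ZZ[\frac17]^3$. But modulo $3$ this vector is
$v'-z=(1,1,2)$, which is not zero. This contradiction completes the proof.
\end{proof}

Thus the matrix unit scale cannot be omitted from Power's classification of
$T_3$ systems. By \cite[Theorem 10.2]{pow-afa}, every isomorphism between the
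algebraic limits of regular $T_3$-systems is induced by a regular isomorphism.
So the last example also gives two non-isomorphic locally finite algebras with
isomorphic quadruples.

\end{document}
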